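\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[paperwidth=18cm,paperheight=29.7cm,hmargin=2cm,vmargin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GALI}{\mathrm{GALI}}
\newcommand{\bv}{\mathbf{v}}

\title{An orthonormalization-free approach to the computation of chaos indicators: Lyapunov spectra of chains at quadratic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We present an algorithm that computes the first $k$ finite-time Lyapunov exponents, SALI and $\GALI_2,\dots,\GALI_k$ of a chain with $N$ degrees of freedom in $O(Nk)$ operations per time step. Methods based on repeated QR factorization, such as that of the GPU package Chaoticus, need $O(Nk^2)$. The cost of the full spectrum thus drops from $O(N^3)$ to $O(N^2)$ per step, which is also below the bound given by fast matrix multiplication. The algorithm evolves a table of minors of the deviation vectors with a local, parallel rule. We prove that it is stable with floating-point numbers of logarithmic length: with high probability, its outputs agree to any prescribed relative accuracy with the exact indicators of an arbitrarily small perturbation of the tangent dynamics. No positivity, hyperbolicity or spectral gap is assumed. The results are theoretical and no timings are reported.
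\end{abstract}

\noindent \textbf{keywords:} Chaos indicators, Hamiltonian lattices, Lyapunov spectrum, Backward stability, Parallel computing.

\section{Summary} \label{sec:sum}

Chains of coupled oscillators are basic models for thermalization, heat transport and the onset of chaos in extended systems. Much of their dynamics can be read from the volumes spanned by deviation vectors. The growth rates of these volumes give the Lyapunov spectrum \cite{benettin,shimada}, and their normalized values separate regular from chaotic motion and reveal the dimension of invariant tori \cite{gali,galifpu}.

Computing such volumes for a long chain is expensive. Jim\'enez-L\'opez, S\'aez-Landete and Garc\'ia-Garrido \cite{chaoticus} addressed the cost with Chaoticus, a package that integrates many initial conditions at once on a GPU. Their speed-up comes from the hardware, and the work per trajectory is that of the classical algorithms. In particular, the full spectrum has a cost that is cubic in the length of the chain, although advancing all the deviation vectors has only a quadratic cost.

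Here we close this gap. We show that all the volumes can be followed, stably, with the same order of operations that is needed to advance the vectors themselves.

\section{Statement of need} \label{sec:son}

Let $n\ge2$ be the dimension of phase space, so that $n=2N$ for a Hamiltonian system. Let $\Phi_t$ be the matrix that the integrator applies to deviation vectors at step $t$, and let $\bv_1,\dots,\bv_k$, with $k\le n$, be the columns of $X=\Phi_t\cdots\Phi_1X_0$. If $\tau$ is the elapsed time, the quantities of interest are
\begin{equation} \label{eq:ind}
V_j=\|\bv_1\wedge\dots\wedge\bv_j\|,\qquad
\lambda_j=\frac1\tau\log\frac{V_j}{V_{j-1}},\qquad
\GALI_j=\frac{V_j}{\|\bv_1\|\cdots\|\bv_j\|},
\end{equation}
with $V_0=1$. SALI \cite{sali} is a function of $\GALI_2$.

For a chain, $\Phi_t$ is banded and one step of $X$ costs $O(nk)$ operations. In exact arithmetic nothing else would be needed. On a chaotic orbit, however, the columns align exponentially fast, so this direct approach needs a word length proportional to $\tau$. The standard remedy is a QR factorization at regular intervals \cite{benettin,shimada,dieci}, at a cost of $O(nk^2)$. Spacing the factorizations out only saves a factor of the order of the word length. The problem is therefore to reach $O(nk)$ operations per step \emph{with short numbers}.

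Recent methods improve other aspects of the computation. Heinsen and Kozachkov \cite{goom} parallelize over time with a prefix scan of dense matrices. Shah and Tiomkin \cite{riccati} avoid orthonormalization with a Riccati equation, which gives the sums of the positive and of the negative exponents at $O(n^3)$ operations per step. The multi-particle method \cite{mpm} removes the variational equations from the computation of GALI. The best asymptotic cost that we know of comes from a stable QR factorization based on fast matrix multiplication \cite{ddh}, whose exponent satisfies $\omega\le9/4$ according to a recent preprint \cite{omega}. Table~\ref{tab:cost} compares these costs with ours.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Method & Output & Operations per step\\
\midrule
Repeated QR \cite{benettin,chaoticus} & all exponents & $O(n^3)$\\
Riccati equation \cite{riccati} & two sums of exponents & $O(n^3)$\\
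QR with fast multiplication \cite{ddh,omega} & all exponents & $n^{9/4+o(1)}$\\
This work & all exponents and all $\GALI_j$ & $O(n^2)$\\
\bottomrule
\end{tabular}
\caption{Amortized cost for $k=n$ over at least $n$ steps. The last row requires step matrices of bounded bandwidth. The other methods handle dense $n\times n$ matrices even when the step matrices are banded.}
\label{tab:cost}
\end{table}

\section{Functionalities} \label{sec:func}

The method provides:
\begin{itemize}
\item all the quantities in Eq.\eqref{eq:ind} from a single run, at $O(nk)$ operations per step,
\item relative accuracy for every $V_j$ and $\GALI_j$, however small they are,
\item a backward error guarantee for every trajectory,
\item an update rule without inner products or other global reductions.
\end{itemize}

We say that $z'$ is \emph{$\eta$-close} to $z$ if $z'=ze^{\theta}$ with $|\theta|\le\eta$, and we apply this to arrays entry by entry. We use the standard model of floating-point arithmetic, in which the result of each operation is $u$-close to the exact one. Our main result is the following.

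\begin{theorem} \label{thm:main}
Let $\Phi_1,\dots,\Phi_T$ be real $n\times n$ matrices with $(\Phi_t)_{xy}=0$ for $|x-y|>\nu$, where $\nu\ge1$, and with $\|\Phi_t\|_2,\|\Phi_t^{-1}\|_2\le M$. Let $X_0$ have $k$ orthonormal columns. Choose $R\ge1$ output times and $\delta,\varepsilon,\gamma\in(0,1/4]$. There is a randomized algorithm that performs
\[
O(\nu^2nkT+Rnk^2)
\]
operations on floating-point numbers of $O\big(\log\frac{nTM}{\delta\varepsilon\gamma}\big)$ bits and has the following property. With probability at least $1-\gamma$, there are matrices with $\|\tilde\Phi_t-\Phi_t\|_2\le\delta$ and $\|\tilde X_0-X_0\|_2\le\delta$ such that, at every output time $t$ and for every $j\le k$, the computed $V_j$ and $\GALI_j$ are $\varepsilon$-close to the exact values for $\tilde\Phi_t\cdots\tilde\Phi_1\tilde X_0$.
\end{theorem}

The exponents $\lambda_j$ of the perturbed product follow with absolute error at most $2\varepsilon/\tau$. The probability refers only to the random numbers drawn by the algorithm. As for the QR method in floating point, the guarantee concerns nearby step matrices, and $\delta$ can be taken far below the truncation error of the integrator. Up to $T/k$ outputs can be requested without changing the order of the cost.

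\subsection*{The table of minors}

For an interval $J\subset[1,n]$ of at most $k$ row indices, let $\Delta_J(X)$ be the minor of $X$ on the rows $J$ and the first $|J|$ columns, with $\Delta_\emptyset=1$. The \emph{table} of $X$ is the array of these minors for $J\neq\emptyset$. It has at most $nk$ entries.

Write $e_{xy}=e_xe_y^T$. A \emph{shear} is a matrix $\Id+se_{xy}$ with $|x-y|=1$ and coefficient $s\ne0$. It adds $s$ times row $y$ to row $x$, and it changes at most $k$ entries $A_1,A_2,\dots$ of the table. These entries and their neighbours are
\[
\begin{array}{llll}
y=x+1: & A_j=\Delta_{[x-j+1,x]}, & B_j=\Delta_{[x-j+2,x+1]}, & C_j=\Delta_{[x-j+1,x-1]},\\[.1cm]
y=x-1: & A_j=\Delta_{[x,x+j-1]}, & B_j=\Delta_{[x-1,x+j-2]}, & C_j=\Delta_{[x+1,x+j-1]},
\end{array}
\]
for those $j\le k$ for which $A_j$ exists. With $A_0=\varphi_0=1$, the new values are
\begin{equation} \label{eq:update}
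\varphi_j=\varphi_{j-1}+s\,\frac{B_jC_j}{A_jA_{j-1}},\qquad A_j^{\mathrm{new}}=A_j\varphi_j ,
\end{equation}
where the right-hand sides use the old table. This takes at most $6k$ operations. A \emph{scaling}, that is, an invertible matrix $\operatorname{diag}(d_1,\dots,d_n)$, multiplies $\Delta_{[a,b]}$ by $d_a\cdots d_b$ and takes at most $2nk$ operations.

A \emph{staircase} is a product of $m_0=\sum_{j\le k}(n-j)<nk$ shears of the form
\[
L(\mu)=L_1\cdots L_k,\qquad L_j=(\Id+\mu_{n,j}e_{n,n-1})\cdots(\Id+\mu_{j+1,j}e_{j+1,j}).
\]
Let $E_c$ be the $n\times k$ matrix with columns $c_je_j$, where $c_j\neq0$. The table of $L(\mu)E_c$ is given by
\begin{equation} \label{eq:stair}
\frac{\Delta_{[b-j+1,b]}}{\Delta_{[b-j+1,b-1]}}=c_j\,\mu_{j+1,j}\cdots\mu_{b,j},\qquad j\le b\le n .
\end{equation}
Conversely, if the table of $X$ has no zeros, Eq.\eqref{eq:stair} determines $(\mu,c)$ by divisions, and then
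\begin{equation} \label{eq:read}
V_j^2=\Delta_{[1,j]}(X)\;\Delta_{[1,j]}\big(L(\mu)^TL(\mu)E_c\big).
\end{equation}

\subsection*{The algorithm}

A \emph{circuit} is a sequence $X_t=G_t\cdots G_1E_c$, $m_0\le t\le m$, in which each $G_i$ is a shear or a scaling and the first $m_0$ factors form a staircase. Put $Z=\max(m,2nk)$, let $\lfloor z\rfloor_2$ be the largest power of two not exceeding $z$, and replace $\delta$ by $\lfloor\delta\rfloor_2$. The parameters are
\begin{equation} \label{eq:par}
\rho=\Big\lfloor\frac{\gamma\delta}{50Z^3}\Big\rfloor_2,\quad
\delta'=\Big\lfloor\frac{\varepsilon\rho^2}{2000Z^5}\Big\rfloor_2,\quad
\rho'=\Big\lfloor\frac{\gamma\delta'}{10Z^4}\Big\rfloor_2,\quad
u\le\frac{\rho'^2}{4000Z^4}.
\end{equation}
A circuit is processed as follows.
\begin{enumerate}
\item \emph{Randomization.} Multiply the coefficient $s_i$ of each shear by an independent $w_i$, uniform on $\{1+\rho z: z\in\mathbb Z,\ -\delta\le\rho z<\delta\}$.
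\item \emph{Initialization.} Compute the table of $X_{m_0}$ from Eq.\eqref{eq:stair}.
\item \emph{Evolution.} Apply the remaining factors to the table, using Eq.\eqref{eq:update} for the shears.
\item \emph{Norms.} Apply the same $m$ factors to the columns of $E_c$ in the ordinary way. These columns are used only for the norms $\|\bv_j\|$.
\item \emph{Read-out.} At an output time, obtain $(\mu,c)$ from the current table. Run steps 1--3 separately on the circuit $L(\mu)^TL(\mu)E_c$, with fresh random numbers and with $(\delta',\rho')$ in place of $(\delta,\rho)$. Then evaluate Eq.\eqref{eq:read} and Eq.\eqref{eq:ind}.
\end{enumerate}
The factors are used one at a time, so the working memory is $O(nk)$ numbers.

\begin{theorem} \label{thm:circuit}
For a circuit with $m$ factors, of which $m_d$ are scalings, and $R\le m$ output times, the algorithm performs $O(mk+m_dnk+Rnk^2)$ operations. Eq.\eqref{eq:par} is satisfied with $O(\log\frac{Z}{\delta\varepsilon\gamma})$ significant bits. With probability at least $1-\gamma$, no division by zero occurs and all the computed $V_j$ and $\GALI_j$ are $\varepsilon$-close to the exact values for the circuit with coefficients $s_iw_i$.
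\end{theorem}

Theorem~\ref{thm:main} follows by factoring each $\Phi_t$ into shears and one scaling. The difficulty in Theorem~\ref{thm:circuit} is that Eq.\eqref{eq:update} adds terms of both signs and divides by minors that change sign along the orbit. The proof has three parts. First, rounding in Eq.\eqref{eq:update} amounts to small relative changes of the table. Second, the randomization keeps the coefficients away from the zero set of every minor. Third, away from these zero sets, any small relative change of the table is produced exactly by a relative change of the earlier coefficients that is only polynomially larger. Complete proofs, including those of Eqs.\eqref{eq:update}--\eqref{eq:read}, are in Appendix~\ref{app}.

\section{Examples} \label{sec:examp}

We work out three cases analytically: SALI, the Fermi-Pasta-Ulam (FPU) chain with a splitting method, and the same chain with a Runge-Kutta method.

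For SALI we take $k=2$. The table consists of the components $z_x$ of $\bv_1$ and the minors $\Delta_{[x,x+1]}$. Adding $s$ times row $x+1$ to row $x>1$ gives
\begin{equation}
z_x^{\mathrm{new}}=z_x+sz_{x+1},\qquad
\Delta_{[x-1,x]}^{\mathrm{new}}=\Delta_{[x-1,x]}+s\,\frac{z_{x+1}\Delta_{[x-1,x]}+z_{x-1}\Delta_{[x,x+1]}}{z_x}.
\end{equation}
The small area spanned by the two vectors is thus carried by variables of its own, and nearly parallel vectors are never subtracted. If $g$ is the computed $\GALI_2$, capped at $1$, then $\sqrt2\,g\,(1+\sqrt{1-g^2})^{-1/2}$ gives SALI with relative error $O(\sqrt\varepsilon)$.

The FPU chain with fixed ends $q_0=q_{N+1}=0$ has the Hamiltonian
\begin{equation}
\mathcal H=\sum_{i=1}^N\frac{p_i^2}{2}+\sum_{i=0}^{N}\mathcal U(q_{i+1}-q_i),\qquad
\mathcal U(r)=\frac{r^2}{2}+\frac{\alpha r^3}{3}+\frac{\beta r^4}{4}.
\end{equation}
With $\sigma_i=\mathcal U''(q_{i+1}-q_i)$, a drift and a kick of length $h$ act on deviation vectors by
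\begin{equation}
\begin{aligned}
\delta q_i&\leftarrow\delta q_i+h\,\delta p_i,\\
\delta p_i&\leftarrow\delta p_i-h(\sigma_{i-1}+\sigma_i)\,\delta q_i+h\sigma_i\,\delta q_{i+1}+h\sigma_{i-1}\,\delta q_{i-1}.
\end{aligned}
\end{equation}
Order the rows as $(\delta q_1,\delta p_1,\delta q_2,\delta p_2,\dots)$, and call \emph{layer} a set of shears with the same value of $y-x$ acting on disjoint pairs of rows. The drift is one layer, and the terms in $\delta q_i$ and $\delta q_{i+1}$ of the kick are one layer each. Three more layers, with coefficients $1,-1,1$, turn each pair $(\delta q_i,\delta p_i)$ into $(\delta p_i,-\delta q_i)$. The term in $\delta q_{i-1}$ then couples adjacent rows and is one layer, and three further layers undo the turn.

One leapfrog step therefore consists of $10N-2$ shears in ten layers. Each shear costs at most $6k$ operations for the table and $2k$ for the columns, so a step costs at most $80Nk+O(N)$ operations. For the full spectrum this is $160N^2+O(N)$, whereas one Householder factorization with explicit $Q$ costs about $64N^3/3$.

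The computation is also parallel within a single trajectory. No shear of a layer reads an entry that another shear of that layer writes. By Eq.\eqref{eq:update}, a minor of size $j$ after layer $\ell$ depends only on minors of sizes $j$ and $j-1$ after layer $\ell-1$, and on $\varphi_{j-1}$ in layer $\ell$. It can therefore be computed at stage $\ell+j$. With $O(Nk)$ processors, each communicating only with its neighbours in the table, $T$ steps take parallel time $O(T+k)$.

Finally, consider an explicit Runge-Kutta method with $S$ stages, such as the Prince-Dormand scheme \cite{dop} used in \cite{chaoticus}, with fixed or adaptive step size. Each $\Phi_t$ is a linear combination of products of at most $S$ Jacobians of the vector field, and each Jacobian couples only neighbouring sites. Hence $\nu\le2S+1$. Moreover, $M\le2$ when $h(1+\max_i|\sigma_i|)$ is below a constant that depends only on the scheme. Theorem~\ref{thm:main} then gives the final spectrum and all the $\GALI_j$ in $O(N^2T+N^3)$ operations, in place of $O(N^3T)$. The same argument applies to any chain with finite-range interactions.

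The gain is a factor of order $k$ in the operation count. There is no asymptotic gain for $\GALI_4$ alone or for systems with two degrees of freedom. The constant in the word length is also large: Eq.\eqref{eq:par} asks for $u$ of order $\varepsilon^2\delta^4\gamma^6Z^{-34}$, because the proof adds worst cases over all minors and all times. This changes the bit cost only by polylogarithmic factors, but it means that the theorems do not certify a run in double precision.

\section{Related research} \label{sec:rr}

The algebra behind the method is classical. Eq.\eqref{eq:stair} is Neville elimination \cite{gasca}, and updates of the type of Eq.\eqref{eq:update} appear in the theory of total positivity \cite{bfz} and in the geometric RSK correspondence \cite{noumi}. The closest algorithmic work is that of Koev \cite{koev}, who updates bidiagonal decompositions under elementary row operations at linear cost. That work and its extensions \cite{huang,huangxue} obtain high relative accuracy from nonnegativity or sign regularity, which exclude cancellation. The tangent maps of oscillator chains do not have these sign patterns. Our contribution is the stability theorem for arbitrary signs, together with the stable read-out of the volumes.

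The proof draws on several known ideas. Lemma~\ref{lem:round} follows the mixed error analysis of the differential qd algorithm \cite{dqds}. Regularizing a computation by a small random perturbation comes from smoothed analysis \cite{sst,banks}, and Lemma~\ref{lem:box} is an elementary relative of the estimates for neighbourhoods of hypersurfaces in \cite{demmel}. The vector fields of Lemma~\ref{lem:lift} are modelled on Hamiltonian fields of the Sklyanin bracket, whose compatibility with planar networks and their minors is studied in \cite{gsv}. The same bracket was used in \cite{ddlt} to analyse the bidiagonal singular value algorithm.

Indicators that use no deviation vectors, such as the Lagrangian descriptor indicators in \cite{chaoticus} or trajectory arclength \cite{arclength}, are complementary to ours, since they classify orbits without giving the spectrum. Theorem~\ref{thm:main} uses no Hamiltonian structure, so it also covers dissipative chains, invertible coupled map lattices and banded transfer matrices of disordered strips.

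\section*{Code availability}

No code accompanies this paper, and no numerical experiments were carried out.

\appendix

\section{Proofs} \label{app}

We write $W_j(X)$ for the wedge product of the first $j$ columns of $X$. Adding multiples of earlier columns to later ones changes neither the $W_j$ nor the table.

\subsection{Identities}

\begin{lemma} \label{lem:alg}
If the table of $X$ has no zeros, then it determines $W_1(X),\dots,W_k(X)$, and Eqs.\eqref{eq:update} and \eqref{eq:read} hold. The table of $L(\mu)E_c$ satisfies Eq.\eqref{eq:stair}, and its entries are monomials of degree at most $nk$ in $(\mu,c)$.
\end{lemma}

\begin{proof}
A shear changes only the minors that contain row $x$ and not row $y$, which are the $A_j$. We have $A_j^{\mathrm{new}}=A_j+s\Gamma_j$, where $\Gamma_j$ is $A_j$ with row $x$ replaced by row $y$. Minors on initial columns satisfy the three-term Pl\"ucker relation \cite{bfz}
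\[
\Delta_{S\cup\{a,d\}}\Delta_{S\cup\{b\}}=\Delta_{S\cup\{a,b\}}\Delta_{S\cup\{d\}}+\Delta_{S\cup\{b,d\}}\Delta_{S\cup\{a\}}
\]
for $a<b<d$ outside the set $S$. Let $j\ge2$. If $y=x+1$, take $(a,b,d)=(x-j+1,x,x+1)$ and $S=[a+1,x-1]$. If $y=x-1$, take $(a,b,d)=(x-1,x,x+j-1)$ and $S=[x+1,d-1]$. In both cases the relation reads $\Gamma_jA_{j-1}=A_j\Gamma_{j-1}+B_jC_j$, and this also holds for $j=1$ with $\Gamma_0=0$. Hence $\varphi_j=1+s\Gamma_j/A_j$ satisfies Eq.\eqref{eq:update}.

Now let $X=L(\mu)E_c$ and $b\ge j$. Each $L_i^{-1}$ is unit lower bidiagonal. So row $b$ of
\[
L_{j-1}^{-1}\cdots L_1^{-1}X=L_j\cdots L_kE_c
\]
is row $b$ of $X$ plus a combination of the $j-1$ preceding rows. Since $L_le_i=e_i$ for $l>i$, its first $j$ entries are $(0,\dots,0,c_j\mu_{j+1,j}\cdots\mu_{b,j})$. Using it as the last row of $\Delta_{[b-j+1,b]}$ and expanding gives Eq.\eqref{eq:stair}. It follows that $\Delta_{[a,a+j-1]}$ is a monomial of degree $aj\le nk$.

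Let $X$ have a table without zeros. Since the minors $\Delta_{[1,j]}$ are nonzero, adding multiples of earlier columns to later ones makes $X$ zero above the diagonal. For $b\ge j$, the minor $\Delta_{[b-j+1,b]}$ equals $X_{bj}\Delta_{[b-j+1,b-1]}$ plus terms that involve only earlier columns and the entries above $X_{bj}$. By induction the table determines this normalized matrix, and so it determines the $W_j$. In particular $W_j(X)=W_j(L(\mu)E_c)$ for the $(\mu,c)$ given by Eq.\eqref{eq:stair}.

Finally, for any $\mu',\mu'',c'$, the Cauchy-Binet formula gives
\begin{equation} \label{eq:cb}
c_1\cdots c_j\;\Delta_{[1,j]}\big(L(\mu'')^TL(\mu')E_{c'}\big)=\big\langle W_j(L(\mu'')E_c),\,W_j(L(\mu')E_{c'})\big\rangle .
\end{equation}
As $\Delta_{[1,j]}(X)=c_1\cdots c_j$, this contains Eq.\eqref{eq:read}.
\end{proof}

\subsection{Rounding in one update}

\begin{lemma} \label{lem:round}
Apply Eq.\eqref{eq:update} in floating point to a table $\mathcal T$ without zeros. The result is $6k^2u$-close to the exact update of a table that is $4k^2u$-close to $\mathcal T$.
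\end{lemma}

\begin{proof}
Put $y_j=B_jC_j/(A_jA_{j-1})$. The computed values satisfy $\hat\varphi_j=(\hat\varphi_{j-1}+sy_je^{\alpha_j})e^{\beta_j}$ with $|\alpha_j|\le4u$ and $|\beta_j|\le u$. Hence
\[
\hat\varphi_j=e^{\beta_1+\dots+\beta_j}\Big(1+s\sum_{i\le j}y_ie^{\theta_i}\Big),\qquad \theta_i=\alpha_i-\beta_1-\dots-\beta_{i-1},
\]
and $|\theta_i|\le4ku$. Define $\eta_0=0$ and $\eta_j=-\theta_j-\eta_{j-1}$, so that $|\eta_j|\le4k^2u$. Replace each $A_j$ by $A_je^{\eta_j}$ and keep all other entries, which include the $B_j$ and $C_j$. This replaces $y_j$ by $y_je^{\theta_j}$. The exact update of the new table is $A_je^{\eta_j}(1+s\sum_{i\le j}y_ie^{\theta_i})$, which is $(4k^2+k+1)u$-close to the rounded product $A_j\hat\varphi_j$.
\end{proof}

\subsection{Distance to the zero sets}

From here until Proposition~\ref{prop}, $\rho\le\delta\le1/4$ are arbitrary powers of two, $Z$ is any number with $Z\ge\max(m,2nk)$, and $w$ is the random vector of step 1. Let $Q_r=\{w':\|w'-w\|_\infty\le r\}$. A map is \emph{multi-affine} if it is affine in each variable separately.

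\begin{lemma} \label{lem:box}
Let $F$ be a scalar and $W$ a vector-valued real multi-affine map of at most $m$ variables, neither identically zero.
\begin{enumerate}
\item[(a)] $F$ has a zero in $Q_\rho$ with probability at most $5m\rho/\delta$.
\item[(b)] With probability at least $1-10m\rho/\delta$, we have $\langle W(w'),W(w'')\rangle>0$ for all $w',w''\in Q_\rho$.
\item[(c)] If $F$ has no zero in $Q_\rho$, then $|w_i'\,\partial_i\log|F(w')||\le3/\rho$ for all $w'\in Q_{\rho/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U_i^\pm$ be the set of points at which $\pm F$ stays positive when each of the first $i$ coordinates is moved by at most $\rho$. The grid of step 1 has $2\delta/\rho$ points, so the Schwartz-Zippel lemma gives $\Pr(w\notin U_0^+\cup U_0^-)\le m\rho/\delta$.

On a line parallel to the $i$-th axis, $U_{i-1}^\pm$ is an intersection of sets on which an affine function is positive. It is therefore an interval. Its points outside $U_i^\pm$ lie within $\rho$ of one of its endpoints, and so in two intervals of length $\rho$. Each such interval contains at most two grid points and has probability at most $\rho/\delta$. Thus $\Pr(w\in U_{i-1}^\pm\setminus U_i^\pm)\le2\rho/\delta$. Summing over $i$ and both signs proves (a).

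(b) Let $g$ be an independent standard Gaussian vector. Almost surely $\langle g,W\rangle$ is not identically zero, so by (a) it has a zero in $Q_\rho$ with probability at most $5m\rho/\delta$. Suppose that $w$ is such that $\langle W(w'),W(w'')\rangle\le0$ for some $w',w''\in Q_\rho$. Then $\langle g,W(w')\rangle\langle g,W(w'')\rangle\le0$ with probability at least $1/2$ over $g$, and in that case $\langle g,W\rangle$ vanishes on the segment from $w'$ to $w''$. Such $w$ therefore have probability at most $10m\rho/\delta$.

(c) We have $F(w')+z\,\partial_iF(w')\ne0$ for $|z|\le\rho/2$, so $|\partial_iF/F|\le2/\rho$. Also $0<w_i'\le3/2$.
\end{proof}

Each coefficient enters $X_t$ through a term of rank one, so every minor of $X_t$ is multi-affine in $w$. Let $\mathcal G$ be the event that no entry of the tables of $X_{m_0},\dots,X_m$ vanishes on $Q_\rho$. The entries for $X_{m_0}$ are monomials and do not vanish there. A scaling multiplies the entries by nonzero constants, and a shear creates at most $k$ new polynomials. None of these is identically zero, since setting $w_i=0$ for $i>m_0$ leaves a nonzero monomial. By Lemma~\ref{lem:box}(a),
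\begin{equation} \label{eq:G}
\Pr(\mathcal G\text{ fails})\le5km^2\rho/\delta\le5Z^3\rho/\delta .
\end{equation}

We now use logarithmic coordinates around the random point. Let $X_t(\xi)$ be the circuit with shear coefficients $s_iw_ie^{\xi_i}$ and initial constants $c_je^{\xi_{m+j}}$, the scalings being fixed. Let $\Omega=\{\|\xi\|_\infty<\rho/4\}$. For $\xi\in\Omega$ the point $(w_ie^{\xi_i})_i$ lies in $Q_{\rho/2}$. On $\mathcal G$, Lemma~\ref{lem:box}(c) therefore gives, for every shear $G_i$,
\begin{equation} \label{eq:K}
\Big|\frac{\partial}{\partial\xi_i}\log|\Delta_J(X_t(\xi))|\Big|\le K:=\frac3\rho\qquad(\xi\in\Omega,\ m_0\le t\le m).
\end{equation}

\subsection{Moving errors from the table to the coefficients}

\begin{lemma} \label{lem:lift}
Assume $\mathcal G$, and let $m_0\le t\le m$ and $\Theta=72Z^2/\rho$. Suppose that $\mathcal T$ is $\eta$-close to the table of $X_t(\xi)$ and that $\|\xi\|_\infty+\Theta\eta<\rho/4$. Then $\mathcal T$ is exactly the table of $X_t(\xi')$ for some $\xi'$ with $\|\xi'-\xi\|_\infty\le\Theta\eta$ and $\xi_i'=\xi_i$ for $t<i\le m$.
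\end{lemma}

\begin{proof}
We construct bounded vector fields on $\Omega$ along which the logarithms of the minors change at prescribed constant rates. In this proof $s$ denotes the current coefficient of the shear under discussion.

\emph{Step 1: a sequence of projectors.} Fix an interval $I=[a,b]$ of size $j\le k$. Let $Y$ consist of the first $j$ columns of $X_t(\xi)$, and let $\Pi$ be the $j\times n$ matrix that selects the rows in $I$. Define
\[
P_t=Y(\Pi Y)^{-1}\Pi,\qquad P_{i-1}=G_i^{-1}P_iG_i\quad(1\le i\le t).
\]
Under a variation $\dot X_t=HX_t$, the derivative of $\log|\Delta_I|$ is $\operatorname{tr}(HP_t)$. For a shear $G_i=\Id+se_{xy}$, varying $\xi_i$ gives $H=s\Psi e_{xy}\Psi^{-1}$ with $\Psi=G_t\cdots G_{i+1}$. Hence
\[
h_i:=\frac{\partial\log|\Delta_I|}{\partial\xi_i}=s\,(P_i)_{yx},
\]
and $|h_i|\le K$ by Eq.\eqref{eq:K}. The relation $P_iG_i=G_iP_{i-1}$ reads
\begin{equation} \label{eq:PP}
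P_i-P_{i-1}=s\,(e_{xy}P_{i-1}-P_ie_{xy}).
\end{equation}
It shows that $(P_{i-1})_{yx}=(P_i)_{yx}$ and that the diagonal part of $P_i-P_{i-1}$ is $h_i(e_{xx}-e_{yy})$. Scalings preserve the diagonal of $P_i$, and the diagonal entries of $P_t$ are $0$ or $1$. So all diagonal entries of all the $P_i$ have absolute value at most $1+mK$. No bound on the other entries will be needed.

\emph{Step 2: a local identity.} Let $P^+$ denote the strictly upper triangular part of $P$, and put $D_i=P_i^+G_i-G_iP_{i-1}^+$. For a scaling, $D_i=0$. For a shear, Eq.\eqref{eq:PP} gives
\[
D_i=s\big[(e_{xy}P_{i-1})^+-e_{xy}P_{i-1}^+\big]-s\big[(P_ie_{xy})^+-P_i^+e_{xy}\big].
\]
In the first bracket, both terms place row $y$ of $P_{i-1}$ in row $x$. One keeps the columns beyond $x$ and the other the columns beyond $y$. In the second bracket, both terms place column $x$ of $P_i$ in column $y$. One keeps the rows above $y$ and the other the rows above $x$. Since $|x-y|=1$, only one entry survives in each bracket, and
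\[
D_i=\begin{cases}
\big((P_{i-1})_{yy}-(P_i)_{xx}\big)\,s\,e_{xy}, & y=x+1,\\[.1cm]
h_i\,(e_{yy}-e_{xx}), & y=x-1.
\end{cases}
\]
Define diagonal matrices by $\Lambda_t=0$, with $\Lambda_{i-1}=\Lambda_i+D_i$ for shears with $y=x-1$ and $\Lambda_{i-1}=\Lambda_i$ for all other factors. Their entries have absolute value at most $mK$. For a shear,
\[
\Lambda_iG_i-G_i\Lambda_{i-1}=\Lambda_i-\Lambda_{i-1}+\big((\Lambda_i)_{xx}-(\Lambda_{i-1})_{yy}\big)\,s\,e_{xy}.
\]
Put $S_i=P_i^++\Lambda_i$. Adding the last two displays, we find for every shear a number $\dot\xi_i$ such that
\begin{equation} \label{eq:local}
S_iG_i-G_iS_{i-1}=\dot\xi_i\,s\,e_{xy}=\dot\xi_i\,\frac{\partial G_i}{\partial\xi_i},\qquad|\dot\xi_i|\le2(1+mK)+2mK\le6mK .
\end{equation}
For a scaling, $S_iG_i-G_iS_{i-1}=0$.

\emph{Step 3: the vector field.} Complete the velocities $\dot\xi_i$ by $\dot\xi_{m+l}=(\Lambda_0)_{ll}$ for $l\le k$, and $\dot\xi_i=0$ for $t<i\le m$. This defines a smooth vector field on $\Omega$ of maximum norm at most $6mK$. By Eq.\eqref{eq:local}, the contributions of the shears to $\dot X_t$ telescope to $S_tX_t-G_t\cdots G_1S_0E_c$.

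Since $S_0$ is upper triangular, $S_0E_c=E_c(\Lambda+U)$, where $\Lambda$ is the leading $k\times k$ block of $\Lambda_0$ and $U$ is strictly upper triangular. The motion of the constants $c_l$ contributes $X_t\Lambda$. In total,
\[
\dot X_t=P_t^+X_t-X_tU .
\]
The last term adds earlier columns to later ones, so it has no effect on the table.

\emph{Step 4: the effect on the table.} We claim that, for every interval $J$ with last element $d$, the derivative of $\log|\Delta_J|$ along this field is the constant
\begin{equation} \label{eq:chi}
\chi_{a,j}(J)=\#\{r\in J:\ d-j<r<a\}.
\end{equation}
The columns of $P_t$ outside $I$ vanish and its $I\times I$ block is the identity. So $P_t^+$ is $P_t$ with the rows $r\ge a$ set to zero. After adding multiples of the first $j$ columns of $X_t$ to the later ones, we may assume that the rows in $I$ vanish beyond column $j$. Then $P_tX_t=[\,Y\ 0\,]$. Thus $(\Id+zP_t^+)X_t$ is obtained from $X_t$ by multiplying by $1+z$ the entries in the rows $r<a$ and the first $j$ columns. There are four cases.
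\begin{itemize}
\item If $J$ has no row $r<a$, the minor is unchanged.
\item If $|J|\le j$, each row $r<a$ of the minor is multiplied by $1+z$.
\item If $|J|>j$, $\min J<a$ and $d\ge b$, then $I\subset J$. Multiples of the rows in $I$ are added to other rows, so the minor is unchanged.
\item If $|J|>j$, $\min J<a$ and $d<b$, each row of $J$ either precedes $a$ or lies in $I$. The change is the same as multiplying the first $j$ columns by $1+z$ and dividing the rows in $J\cap I$ by $1+z$. The minor is multiplied by $(1+z)^{j-|J\cap I|}$.
\end{itemize}
In every case the factor is $(1+z)^{\chi_{a,j}(J)}$, which proves the claim.

\emph{Step 5: arbitrary rates.} Put $\chi_{a,0}=0$. For $j\le b\le n$, let $\psi_{b,j}(J)$ be $1$ if $J$ ends at $b$ and $|J|\ge j$, and $0$ otherwise. By Eq.\eqref{eq:chi}, $\chi_{a+1,j}-\chi_{a,j}$ indicates whether $a$ is among the last $j$ rows of $J$. Hence, for $1\le a\le n-j$,
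\[
\psi_{a+j-1,j}=\chi_{a+1,j}-\chi_{a,j}-\chi_{a+1,j-1}+\chi_{a,j-1}.
\]
Summing over $a$, and using $\chi_{1,j}=0$, gives
\[
\psi_{n,j}=\mathbf 1_{|J|\ge j}-\chi_{n-j+1,j}+\chi_{n-j+1,j-1}.
\]
The rates $\mathbf 1_{|J|\ge j}$ are produced by $\partial/\partial\xi_{m+j}$. So each $\psi_{b,j}$ is produced by a field of norm at most $24mK$.

The indicator of the single interval $[b-j+1,b]$ is $\psi_{b,j}-\psi_{b,j+1}$, where the second term is absent if $j=\min(b,k)$. There are at most $nk$ intervals. Any rates $\theta_J$ with $|\theta_J|\le\eta$ are therefore produced by a smooth field on $\Omega$ of norm at most $48nkmK\eta\le\Theta\eta$.

Take $\theta_J=\log(\mathcal T_J/\Delta_J(X_t(\xi)))$ and follow this field from $\xi$ for unit time. The bound on its norm keeps the path in a compact subset of $\Omega$, where no minor changes sign. The endpoint is the required $\xi'$.
\end{proof}

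\begin{proposition} \label{prop}
Assume $\mathcal G$ and $\kappa:=500Z^4u/\rho\le\rho/8$. Then steps 2 and 3 of the algorithm never divide by zero. For each $t\ge m_0$, the computed table is exactly the table of $X_t(\xi)$ for some $\xi$, depending on $t$, with $\|\xi\|_\infty\le\kappa$.
\end{proposition}

\begin{proof}
The rounded products $s_iw_i$ correspond to a point $\xi$ with $\|\xi\|_\infty\le u$. The initial table consists of monomials of degree at most $nk$, so its computed value is $nku$-close to the exact one. Lemma~\ref{lem:lift} absorbs this error by moving $\xi$ by at most $nk\Theta u$.

Suppose that the table computed at time $t-1$ is that of $X_{t-1}(\xi)$, with $\xi\in\Omega$, and that the later coefficients are still the stored ones. This table has no zeros. If $G_t$ is a shear, we apply Lemma~\ref{lem:round}, and absorb its two errors with Lemma~\ref{lem:lift} at times $t-1$ and $t$. If $G_t$ is a scaling, the computed table is $ku$-close to the exact one, and we apply Lemma~\ref{lem:lift} once. In both cases $\xi$ moves by at most $10k^2\Theta u$ and the later coefficients do not change. Throughout the induction,
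\[
\|\xi\|_\infty\le u+(nk+10mk^2)\Theta u\le6Z^2\Theta u\le\kappa<\rho/4,
\]
so every application of Lemma~\ref{lem:lift} is valid.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:circuit}}

A shear costs $O(k)$ operations and a scaling $O(nk)$. A read-out applies fewer than $nk$ shears to a table and costs $O(nk^2)$. This gives the operation count. For the accuracy we use the parameters of Eq.\eqref{eq:par}.

\emph{Good events.} We require $\mathcal G$, and also the conclusion of Lemma~\ref{lem:box}(b) for the at most $2km$ maps given by $W_j(X_t)$ and by the columns of $X_t$. By Eq.\eqref{eq:G}, this fails with probability at most $25Z^3\rho/\delta\le\gamma/2$. A read-out circuit has at most $Z$ factors and uses fresh random numbers. Conditionally on the main run, its own event $\mathcal G$ fails with probability at most $5Z^3\rho'/\delta'$, which sums to at most $\gamma/2$ over the $R\le Z$ read-outs. Assume that all these events hold. Since $500Z^4u/\rho'\le\rho'/8$, Proposition~\ref{prop} applies to every run, and $\kappa\le\delta'$ in the main one.

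Let $W$ be one of the maps above and put $r=\varepsilon\rho/(18Z^2)$. The function $\langle W(w'),W(w'')\rangle$ is multi-affine and positive on $Q_\rho\times Q_\rho$, so Lemma~\ref{lem:box}(c) applies to it. Its logarithmic derivatives with respect to the constants $c_j$ are $0$ or $1$. Since $(6m/\rho+2k)r\le7\varepsilon/(18Z)$, whenever $\|\xi'\|_\infty,\|\xi''\|_\infty\le r$ we have that
\begin{equation} \label{eq:lip}
\langle W(\xi'),W(\xi'')\rangle\ \text{ is }\ \tfrac{7\varepsilon}{18Z}\text{-close to }\ \|W(\xi=0)\|^2 .
\end{equation}

\emph{Volumes.} Let $\mathcal T$ be the table computed at an output time $t$, and let $(\mu,c)$ be its exact staircase parameters. The computed parameters are $3u$-close to these. By Proposition~\ref{prop}, the read-out produces the exact table of $L(\mu'')^TL(\mu')E_{c'}$, where $\mu'$ and $\mu''$ are $3\delta'$-close to $\mu$ and $c'$ is $3\delta'$-close to $c$. Indeed, rounding, randomization and the backward error contribute at most $3u+2\delta'+\rho'/8\le3\delta'$.

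By Lemma~\ref{lem:alg}, the tables of $L(\mu')E_{c'}$ and $L(\mu'')E_c$ are $3nk\delta'$-close to $\mathcal T$. By Proposition~\ref{prop} and Lemma~\ref{lem:lift} for the main circuit, they are the tables of $X_t(\xi')$ and $X_t(\xi'')$, with
\[
\|\xi'\|_\infty,\ \|\xi''\|_\infty\le\kappa+3nk\delta'\Theta\le109Z^3\delta'/\rho\le r .
\]
Tables determine wedge products. By Eq.\eqref{eq:cb}, the computed $V_j^2$ is therefore $u$-close to $\langle W_j(X_t(\xi'')),W_j(X_t(\xi'))\rangle$. By Eq.\eqref{eq:lip}, it is $\varepsilon/(2Z)$-close to the exact value at $\xi=0$.

\emph{Norms.} Applying a factor to a vector in floating point is the same as applying it exactly, with a $u$-close coefficient in the case of a shear, and then multiplying by a diagonal matrix that is $u$-close to $\Id$. Move these diagonal matrices to the left with
\[
(\Id+se_{xy})D=D\big(\Id+sD_{yy}D_{xx}^{-1}e_{xy}\big).
\]
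Each computed column is then $mu$-close to the corresponding column of some $X_t(\xi)$ with $\|\xi\|_\infty\le(2m+2)u\le r$. Summing the squares adds an error $nu$. By Eq.\eqref{eq:lip}, the computed $\|\bv_j\|^2$ is also $\varepsilon/(2Z)$-close to the exact value at $\xi=0$.

Finally, $\GALI_j^2$ is formed by multiplying and dividing $j+1\le Z$ of these quantities. After rounding and taking square roots, $V_j$ and $\GALI_j$ are $\varepsilon$-close to their exact values. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Factorization.} Givens QR factorization, with rotations of adjacent rows, reduces $\Phi_t$ to a triangular matrix of upper bandwidth $2\nu$. It uses at most $n\nu$ rotations and $O(n\nu^2)$ operations. It is backward stable \cite[Section 19.6]{higham}: the computed triangular factor $\hat R$ satisfies $\|Q\hat R-\Phi_t\|_2\le\operatorname{poly}(n)Mu$, where $Q$ is a product of exact rotations whose sines and cosines are computed with error $O(u)$.

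We choose the angles $\vartheta$ in $[-\pi/2,\pi/2]$. Each rotation is then a product of three shears with coefficients bounded by $1$:
\[
\begin{bmatrix}\cos\vartheta&-\sin\vartheta\\ \sin\vartheta&\cos\vartheta\end{bmatrix}
=\begin{bmatrix}1&-\tan\frac\vartheta2\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\ \sin\vartheta&1\end{bmatrix}
\begin{bmatrix}1&-\tan\frac\vartheta2\\0&1\end{bmatrix}.
\]
Write $\hat R=DU$, with $D$ diagonal and $U$ unit upper triangular. The norms of $D^{\pm1}$ and $U$ are $O(M^2)$. The matrix $U$ is the product of the factors $\Id+U_{xy}e_{xy}$, $0<y-x\le2\nu$, arranged with $y$ decreasing from left to right, because all cross terms vanish in this order. Each of these factors is conjugate to a shear by fewer than $2\nu$ adjacent rotations through $\pi/2$. Up to an error $\operatorname{poly}(n,M)u$, we have thus written $\Phi_t$ as a product of $\ell=O(n\nu^2)$ factors, of which one is a scaling and the rest are shears.

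\emph{Perturbation.} Any product of consecutive factors splits into a bounded number of pieces. Each piece is a single factor, an orthogonal matrix, or $U$ with some off-diagonal entries set to zero. Its norm is therefore at most some $B=\operatorname{poly}(n,M)$. If each factor is changed by at most $\zeta$ in norm, expanding the product shows that it changes by at most
\begin{equation} \label{eq:prod}
B\big((1+B\zeta)^\ell-1\big).
\end{equation}

In the same way, $X_0$ equals, up to $\operatorname{poly}(n)u$, a product of at most $nk$ adjacent rotations applied to $E_c$ with $c_j=\pm1$. These are found in $O(nk^2)$ operations. Before the rotations we apply a staircase with all coefficients equal to $\zeta/2$, which we regard as a perturbation of $m_0$ identity factors. We also delete every shear whose coefficient is smaller than $\zeta/2$ in absolute value.

Choose $\zeta=\delta/\operatorname{poly}(n,M)$ so that Eq.\eqref{eq:prod} is at most $\delta/2$ for $X_0$ and for each $\Phi_t$, and take $u$ so small that the factorization errors are also at most $\delta/2$. Apply Theorem~\ref{thm:circuit} to the resulting circuit, with $\zeta/(2B)$ in place of $\delta$. The randomized factors multiply to matrices $\tilde X_0$ and $\tilde\Phi_t$ within $\delta$ of $X_0$ and $\Phi_t$. As $m=O(n\nu^2T+nk)$ and $m_d=T$, the operation count and the number $b$ of significant bits are as stated.

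\emph{Exponent range.} The data of the randomized circuit are integer multiples of $2^{-O(b)}$ and have size at most $2^{O(b)}$. On $\mathcal G$, each table entry at $\xi=0$ is a nonzero value of an integer polynomial of degree $\operatorname{poly}(Z)$ in these data. Its absolute value therefore lies between $2^{-b\operatorname{poly}(Z)}$ and $2^{b\operatorname{poly}(Z)}$. By Eq.\eqref{eq:K} and Proposition~\ref{prop}, the same holds for the computed entries, and hence for the intermediate quantities in Eq.\eqref{eq:update}. The argument repeats for the read-out, whose data are ratios of such entries. The nonzero components of the columns obey the same bounds, because they are formed from the data by rounded sums and products. So $O(\log(bZ))$ exponent bits suffice. \qed

\end{document}
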